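\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{-\baselineskip}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\hyp}[2]{\begin{equation}\label{#1}%
\parbox{0.84\textwidth}{#2}\end{equation}}
\newcommand{\step}[1]{\par\medskip\noindent\textsl{#1}\ }

\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\lra}{\longrightarrow}
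\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Counting curves on nodal threefolds\\ with logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\addtocounter{section}{-1}
\maketitle

\begin{abstract}
Let $X_0$ be a nodal threefold cut out of a smooth projective variety $P$ by
a section of a vector bundle. Consider a family of curves on $X_0$ which are
unobstructed in $P$ and along which $\omega_{X_0}$ is trivial. Clemens and
Kley expressed the virtual number of curves in such a family as a sum of top
Chern classes. A short proof of their formula is given, based on Serre
duality, the chain rule and a $3\times3$ determinant. It uses fewer
hypotheses, and it shows that every bundle in the formula is a twisted
logarithmic cotangent bundle.
\end{abstract}

\section{Introduction}

\subsection{}
Let $X_0$ be a threefold with at most ordinary double points, given as the
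zero scheme of a regular section of a vector bundle on a smooth projective
variety $P$. Let $I'$ be a connected component of the Hilbert scheme of
$X_0$ whose members are local complete intersection curves $Z$ with
\[
H^1(Z,\N_{Z/P})=0\qquad\text{and}\qquad \omega_{X_0}\otimes\O_Z\cong\O_Z .
\]
Then $I'$ is cut out of a smooth open subset $J'$ of the Hilbert scheme of
$P$ by a section $\sigma_0$ of a vector bundle $V$. The localized top Chern
class $\gamma(I')$ of $\sigma_0$ is the virtual count of the curves that
$I'$ contributes to a deformation of $X_0$. The main theorem of Clemens and
Kley \cite[Theorem~3.3]{CK} states that, under hypotheses recalled in
\ref{ss:compare},
\[
\gamma(I')=\sum_C m(C)\,\ctop(\Q_{S'})\cap[S'] .
\]
Here $C$ runs over the components of the normal cone of $I'$ in $J'$, with
multiplicities $m(C)$ and supports $S'$. The bundle $\Q_{S'}$ contains
$\K^{-1}\otimes\Omega^1_{S'}$, where $\K$ is the line bundle induced by
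$\omega_{X_0}$, and differs from it only along the divisor $D$ of curves
through the nodes.

Our aim is to prove this directly. We embed $\T_{S'}(-\log D)\otimes\K$ in
$V^\vee|_{S'}$ as a subbundle, and show that $C$ is its annihilator.

\medskip
There are two things to do: determine $C$ over a general point of $S'$, and
follow it across $D$. For the first, \cite{CK} appeals to a theorem of
Clemens on the annihilation of curvilinear obstructions by ambient
cohomology (see \cite[Theorem~1.1]{Cl} for a later form, which rests on
Kuranishi theory). A more recent route is Behrend's theorem that the cone of
a symmetric obstruction theory is Lagrangian \cite[Theorem~4.14]{Be}. There
one must exhibit the symmetry, represent the theory by an almost closed
$1$-form, and study the normal cone of such a form. We use neither result.
The only input we need is an isomorphism between the kernels of $d\sigma_0$
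and of its transpose, valid over non-reduced bases. Serre duality supplies
it, and the cone is then found by differentiating one equation in two
directions.

For the second, \cite{CK} uses a spectral sequence for $\mathcal{E}xt$ and a
hypothesis on the obstructions of curves through the nodes. It treats
separately the case where $D$ has normal crossings and the case where $I'$
is smooth. A further argument \cite[Theorem~3.5]{CK} identifies $\Q_{S'}$
with $\K^{-1}\otimes\Omega^1_{S'}(\log D)$ when $I'$ is smooth and the
general curves through each node are smooth there. The existence results of
Kley \cite{Kl} and Knutsen \cite{Kn} build on these theorems. Here all of
this is replaced by one local formula, \eqref{eq:w}. The hypothesis on
obstructions is not needed, the second case reduces to the first, and the
logarithmic description always holds.

\medskip
In \S\ref{sec:gen} we fix the setting and record what duality says about
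$d\sigma_0$. In \S\ref{sec:smooth} we determine the cone away from the
nodes. In \S\ref{sec:nodes} we treat the nodes and prove the main result,
Theorem~\ref{thm:main}. Two numerical consequences are given in
\S\ref{sec:appl}.

\subsection{Conventions and Notation}
Schemes are separated and of finite type over $\mathbf{C}$, and points are
closed points. Vector bundles are identified with their sheaves of sections,
and a \emph{subbundle} is given by a map which is injective on every fiber.
As in \cite{CK}, the base of a family of curves $A$ is written $A'$. The
projections of any such family to its base and to $P$ are called $p$ and
$q$. A vertical bar denotes pull-back, and obvious pull-backs are omitted.

\subsection{Acknowledgments}
The setting, the duality in Lemma~\ref{lem:dual}, the adjunction pairing and
the coordinates at a node come from \cite{CK}, where the idea of logarithmic
forms is credited to L.~Ein. We prove what we use of them. A base thickened
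to order $m$ along a divisor already occurs in \cite[\S2]{CK}. The device of
differentiating a section which vanishes to order $m$ is taken from the
proofs of Behrend's theorem \cite[Theorem~4.9]{Be} and of the cone reduction
of Kiem and Li \cite[\S4]{KL}. Lemma~\ref{lem:cone} is a variant of the
latter in which the cosection is defined only on the thickened divisor,
rather than on an open subset of $I'$. For linear systems on a regular
surface, Knutsen \cite[\S4]{Kn} showed that smoothness of $I'$ forces $D$ to
have normal crossings.

\section{Generalities}\label{sec:gen}

\subsection{}\label{ss:setting}
Let $P$ be a smooth projective variety of dimension $e+3$, let $\E$ be a
vector bundle of rank $e$ on $P$, and let $s_0$ be a regular section of
$\E$. We assume that the singular locus $\Xi$ of the threefold
$X_0=(s_0=0)$ consists of ordinary double points, called nodes.

Let $J'$ be a connected open subscheme of the Hilbert scheme of $P$ whose
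points are connected local complete intersection curves $Z$ with
\begin{equation}\label{eq:H1}
H^1(Z,\N_{Z/P})=H^1(Z,\E|_Z)=0 .
\end{equation}
Let $J\subset J'\times P$ be the universal curve and $\N$ its normal bundle,
of rank $e+2$. By the infinitesimal theory of the Hilbert scheme
\cite[I.2]{Ko}, $J'$ is smooth and
\begin{equation}\label{eq:KS}
\T_{J'}\xrightarrow{\ \sim\ }p_*\N,\qquad \xi\longmapsto\nu_\xi,
\qquad \nu_\xi(g)=(\xi g)|_J ,
\end{equation}
where $g$ runs over local sections of the ideal of $J$. Put
\[
V=p_*q^*\E,\qquad \sigma_0=p_*q^*s_0,\qquad I'=(\sigma_0=0).
\]
By \eqref{eq:H1}, $p_*\N$ and $V$ are locally free and commute with base
change. In particular $I'$ is the intersection of $J'$ with the Hilbert
scheme of $X_0$. We assume throughout that
\begin{equation}\label{eq:Ktriv}
\omega_{X_0}|_Z\cong\O_Z\quad\text{and}\quad h^0(\O_Z)=1
\qquad\text{for every curve $Z$ of $I'$.}
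\end{equation}

\subsection{}\label{ss:cone}
Let $\I$ be the ideal of $I'$ in $J'$, and consider the deformation to the
normal cone \cite[\S5.1]{Fu},
\[
\Gamma=\mathbf{Spec}\;\O_{J'}[\,t,\,t^{-1}\I\,].
\]
This is a variety of dimension $\dim J'+1$, and its divisor $(t=0)$ is the
normal cone of $I'$ in $J'$. On $\Gamma$ we have
\begin{equation}\label{eq:tv}
\sigma_0=t\,v
\end{equation}
for a section $v$ of the pull-back of $V$, and $v$ embeds the normal cone in
$V|_{I'}$. Each irreducible component $C$ of the cone, with its reduced
structure, has dimension $\dim J'$. Let $m(C)$ be its multiplicity, and let
$S'=S'(C)$ be its image in $I'$, a closed subvariety. By definition
\cite[\S14.1]{Fu},
\begin{equation}\label{eq:gamma}
\gamma(I')=\sum_C m(C)\,z^![C],
\end{equation}
where $z$ is the zero section of $V|_{I'}$. If $C$ is a subbundle of
$V|_{S'}$, then \cite[\S\S4.1, 6.1]{Fu}
\begin{equation}\label{eq:excess}
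z^![C]=\ctop\bigl(V|_{S'}/C\bigr)\cap[S'].
\end{equation}

\subsection{}\label{ss:M}
Let $I\to I'$ be the universal curve and $\omega$ its relative dualizing
sheaf. The components of $s_0$ vanish on $I$, so they define a map
\[
\phi\colon q^*\E^\vee\lra\N^\vee
\]
of bundles on $I$. Its cokernel $\M$ is the conormal sheaf of $I$ in
$I'\times X_0$. The composite of $\phi$ with $\N^\vee\to q^*\Omega^1_P$ is
$ds_0$. Hence, away from $q^{-1}(\Xi)$, the map $\phi$ is a subbundle and
$\M$ is locally free of rank two.

Given a morphism $A'\to I'$, let $A\to A'$ be the induced family and $\M_A$
the pull-back of $\M$. Its dual $\M_A^\vee$ is the kernel of
$\phi^\vee\colon\N\to q^*\E$ on $A$. By adjunction,
$\omega=q^*\omega_P\otimes\det\N$ and
$\omega_{X_0}=(\omega_P\otimes\det\E)|_{X_0}$. The pairing
$(\mu,\mu')\mapsto\mu\wedge\mu'\wedge\bigwedge^e\phi$ on $\N^\vee$ kills the
image of $\phi$, so it defines a map
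\begin{equation}\label{eq:wdef}
w\colon\M_A\otimes\omega\lra\M_A^\vee\otimes q^*\omega_{X_0}.
\end{equation}
This map is compatible with pull-back and is an isomorphism away from
$q^{-1}(\Xi)$.

We use relative Serre duality \cite{Kle}, together with cohomology and base
change \cite[III.12]{Ha}, in the following form. If $\F$ is a vector bundle
on $I$ with $H^1(Z,\F|_Z)=0$ for all fibers $Z$, then
\begin{equation}\label{eq:serre}
p_*(\F^\vee\otimes\omega)=0,\qquad
R^1p_*(\F^\vee\otimes\omega)\cong(p_*\F)^\vee ,
\end{equation}
naturally in $\F$ and compatibly with every base change $A'\to I'$.

Finally, let $d\sigma_0\colon\T_{J'}|_{I'}\to V|_{I'}$ be the derivative of
$\sigma_0$ along its zero scheme. The cokernel of its transpose is
$\Omega^1_{I'}$.

\begin{lem}\label{lem:dual}
Let $A'\to I'$ be a morphism such that $A'$ is smooth or $q(A)$ misses
$\Xi$. Then there are exact sequences
\begin{gather*}
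0\lra p_*\M_A^\vee\lra\T_{J'}|_{A'}\xrightarrow{\ d\sigma_0\ }V|_{A'},\\
0\lra p_*(\M_A\otimes\omega)\xrightarrow{\ \partial\ }V^\vee|_{A'}
\xrightarrow{\ d\sigma_0^\vee\ }\Omega^1_{J'}|_{A'},
\end{gather*}
and $R^1p_*(\M_A\otimes\omega)\cong\Omega^1_{I'}|_{A'}$. This applies in
particular to a point, and the maps commute with restriction of sections to
the curve over a point of $A'$.
\end{lem}

\subsection{Proof:}
Write $\sigma_0=\sum\sigma^k\varepsilon_k$ in a local frame of $V$. Locally
on $J'\times P$, extend each $\varepsilon_k$ from $J$ to a section
$\tilde\varepsilon_k$ of $\E$. The section
$s_0-\sum\sigma^k\tilde\varepsilon_k$ vanishes on $J$ and equals $s_0$ on
$I'\times P$. So for a vector field $\xi$ on $J'$ we have, on $I$,
\[
\phi^\vee(\nu_\xi)=\xi\Bigl(s_0-\sum\sigma^k\tilde\varepsilon_k\Bigr)
=-\sum(\xi\sigma^k)\,\varepsilon_k .
\]
Thus $p_*\phi^\vee=-d\sigma_0$, which gives the first sequence.

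Next, $\phi$ is injective on $A$. This is clear away from $q^{-1}(\Xi)$. If
$A'$ is smooth, then $A$ is Cohen--Macaulay, and $q^{-1}(\Xi)$, being finite
over $A'$, contains no associated point of $A$. In either case
\[
0\lra q^*\E^\vee\otimes\omega\lra\N^\vee\otimes\omega\lra
\M_A\otimes\omega\lra0
\]
is exact. Its long exact sequence of direct images, with \eqref{eq:serre}
for $\F=q^*\E$ and $\F=\N$, gives the remaining assertions. \qed

\section{Smooth threefolds}\label{sec:smooth}

\subsection{}\label{ss:lambda}
We first consider curves in the smooth part of $X_0$. Let $U'\subset I'$ be
a non-empty open subscheme whose curves miss $\Xi$, and suppose that
$q^*\omega_{X_0}$ has a nowhere vanishing section $\kappa$ on $p^{-1}(U')$.
For every $A'\to U'$, Lemma~\ref{lem:dual} and \eqref{eq:wdef} give an
isomorphism
\begin{equation}\label{eq:lambda}
\lambda_{A'}\colon\ker\bigl(d\sigma_0|_{A'}\bigr)\xrightarrow{\ \sim\ }
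\ker\bigl(d\sigma_0^\vee|_{A'}\bigr),\qquad
\xi\longmapsto\partial\,w^{-1}(\nu_\xi\otimes\kappa).
\end{equation}
For a point $y\in U'$ this is an injection
$\lambda_y\colon T_yI'\to V_y^\vee$. If $a\in A'$ lies over $y$, then the
value of $\lambda_{A'}(\xi)$ at $a$ is $\lambda_y(\xi(a))$. Since
$d\sigma_0$ and its transpose have the same rank at $y$, and kernels of the
same dimension,
\begin{equation}\label{eq:rank}
\rk V=\dim J'.
\end{equation}

\begin{lem}\label{lem:cone}
Let $C$ be a component of the normal cone whose support $S'$ meets $U'$, and
let $S^\circ$ be the smooth locus of $S'\cap U'$. Then the annihilators
\[
\lambda_y(T_yS')^\perp\subset V_y\qquad(y\in S^\circ)
\]
form a subbundle $C^\circ$ of $V|_{S^\circ}$, and $C$ is its closure.
\end{lem}

\subsection{Proof:}
The map $\lambda_{S^\circ}$ embeds $\T_{S^\circ}$ as a subbundle. So
$C^\circ$ is a subbundle, and its total space is irreducible of dimension
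$\rk V=\dim C$. It suffices to show that $C^\circ$ contains a dense subset
of $C$.

In the normalization of $\Gamma$, choose a prime divisor mapping onto $C$.
Let $B$ be an affine open set meeting this divisor, let $B_0\subset B$ be
the intersection, and let $f\colon B\to J'$ be the projection. By normality
and generic smoothness we may shrink $B$ so that:
\begin{itemize}
\item $B$ and $B_0$ are smooth, and $f$ maps $B_0$ submersively to
$S^\circ$;
\item $B_0$ has an equation $\tau$, and $\theta\tau=1$ for some vector field
$\theta$ on $B$;
\item $t=u\tau^m$, with $u$ a unit and $m\ge1$.
\end{itemize}
Let $A'\subset B$ be the subscheme $(t=0)$. Since $f^*\sigma_0=tv$ by
\eqref{eq:tv}, $f$ maps $A'$ to $U'$. For every vector field $\eta$ on $B$,
the chain rule gives
\begin{equation}\label{eq:chain}
d\sigma_0(f_*\eta)=(\eta t)\,v\qquad\text{on }A'.
\end{equation}

Take $\eta$ tangent to $B_0$, that is, with $\eta\tau\in(\tau)$. Then
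$\eta t\in(t)$, so $f_*\eta$ lies in $\ker(d\sigma_0|_{A'})$. Therefore
$\ell=\lambda_{A'}(f_*\eta)$ is defined, and it kills the image of
$d\sigma_0|_{A'}$. Now apply \eqref{eq:chain} to $\theta$:
\[
0=\ell\bigl(d\sigma_0(f_*\theta)\bigr)=m\,u\,\tau^{m-1}\,\ell(v)
\qquad\text{in }\O_B/(\tau^m).
\]
Hence $\ell(v)$ vanishes on $B_0$. In other words, for $b\in B_0$ and
$y=f(b)$, the functional $\lambda_y(f_*\eta(b))$ kills $v(b)$. As $\eta$
varies, the vectors $\eta(b)$ fill $T_bB_0$, so their images fill $T_yS'$.
Thus $C^\circ$ contains $v(B_0)$, which is dense in $C$. \qed

\subsection{}\label{ss:K}
Fix a component $C$ with support $S'$, and let $S\to S'$ be the family of
curves over $S'$. Assume:
\hyp{h:smooth}{$S'$ is smooth.}
\hyp{h:kappa}{$q^*\omega_{X_0}$ is trivial on $p^{-1}(U')$ for some open
subscheme $U'\subset I'$ which meets $S'$.}
By \eqref{eq:Ktriv} and Grauert's theorem \cite[III.12.9]{Ha},
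\[
\K=p_*\bigl(q^*\omega_{X_0}|_S\bigr)
\]
is a line bundle on $S'$ with fibers $H^0(Z,\omega_{X_0}|_Z)$, and
$p^*\K\cong q^*\omega_{X_0}|_S$. In particular \eqref{h:smooth} and
\eqref{h:kappa} both hold when $I'$ is smooth, since $S'$ is then a
connected component of $I'$.

\begin{cor}\label{cor:smooth}
If $X_0$ is smooth and \eqref{h:smooth} and \eqref{h:kappa} hold, then $C$
is a subbundle of $V|_{S'}$ with quotient $\K^{-1}\otimes\Omega^1_{S'}$.
\end{cor}

\subsection{Proof:}
The rule $\xi\otimes\kappa\mapsto\partial\,w^{-1}(\nu_\xi\otimes\kappa)$
defines a map $\T_{S'}\otimes\K\to V^\vee|_{S'}$. It is injective on fibers
by Lemma~\ref{lem:dual} applied to points, and its annihilator is $C$ by
Lemma~\ref{lem:cone}. \qed

\section{Threefolds with nodes}\label{sec:nodes}

\subsection{}
Keep the notation of \ref{ss:K}. For a node $x\in q(S)$, the fiber of
$q\colon S\to X_0$ over $x$ is a closed subscheme $D^x\times\{x\}$ of
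$S'\times\{x\}$. We add two assumptions.
\hyp{h:Y}{For each node $x\in q(S)$ we have $D^x\ne S'$, and over a
neighborhood of $x$ the morphism $q\colon S\to X_0$ factors through a smooth
surface $Y\subset X_0$.}
We shall see that each $D^x$ is then a divisor. Put $D=\sum_xD^x$. We say
that $D$ has \emph{normal crossings} if, at each point of $S'$, local
equations of the $D^x$ through that point have independent differentials.
\hyp{h:nc}{Either $D$ has normal crossings, or $I'$ is smooth.}

\subsection{}\label{ss:compare}
Our four assumptions follow from those of \cite[Theorem~3.3]{CK}. That
theorem assumes \eqref{h:smooth} and \eqref{h:nc}, that every $D^x$ is a
smooth divisor, and the following.
\begin{itemize}
\item[(a)] Some $\kappa\in H^0(X_0,\omega_{X_0})$ induces a non-zero section
of $\K$.
\item[(b)] $S\to S'$ is generically smooth. If $q(S)$ meets $\Xi$, then it
lies in a surface in $X_0$ which is smooth at the nodes it contains.
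\item[(c)] The curvilinear obstructions of each curve $Z$ of $I'$ lie in
$H^1(Z,\N_{Z/X_0})$.
\end{itemize}
By (a) and \eqref{eq:Ktriv}, $\kappa$ has no zero on some curve of $S'$. It
then has no zero on the nearby curves of $I'$, which gives \eqref{h:kappa}.
By (b), the Cohen--Macaulay scheme $S$ is generically reduced, hence
reduced. So $q$ factors through the surface as a morphism of schemes, which
gives \eqref{h:Y}. We do not use (c).

\begin{thm}\label{thm:main}
Let $C$ satisfy \eqref{h:smooth}, \eqref{h:kappa}, \eqref{h:Y} and
\eqref{h:nc}. Then $D$ has normal crossings, $C$ is a subbundle of
$V|_{S'}$, and
\[
\Q_{S'}:=V|_{S'}/C\;\cong\;\K^{-1}\otimes\Omega^1_{S'}(\log D).
\]
In particular $\Q_{S'}$ is locally free, and there is an exact sequence
\[
0\lra\K^{-1}\otimes\Omega^1_{S'}\lra\Q_{S'}\lra\bigoplus_x\O_{D^x}\lra0 .
\]
If every component of the normal cone satisfies these assumptions, then
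\[
\gamma(I')=\sum_C m(C)\,\ctop\bigl(\Q_{S'(C)}\bigr)\cap[S'(C)]
\qquad\text{in }\mathrm{CH}_0(I').
\]
\end{thm}

\subsection{Proof:}
We compute $w$ at the nodes, and then extend the construction of
Corollary~\ref{cor:smooth} to vector fields tangent to $D$.

\step{Step 1. The map $w$ at a node.}
Let $(y,x)\in S$ with $x\in\Xi$, and work in the local rings at this point.
Since $ds_0$ has rank $e-1$ at $x$, some $e-1$ components
$b_1,\dots,b_{e-1}$ of $s_0$ cut out a smooth fourfold. In this fourfold $Y$
is given by two equations $a_1=a_2=0$. As $s_0$ vanishes on $Y$, in a
suitable frame of $\E$ we have
\[
s_0=(c_1a_1+c_2a_2,\;b_1,\dots,b_{e-1}).
\]
On the fourfold, the first entry has a non-degenerate critical point at $x$.
Hence $c_1,c_2$ are local coordinates on $Y$ centered at $x$.

The scheme $S$ is Cohen--Macaulay of codimension one in the smooth variety
$S'\times Y$, so it is defined there by one equation $h$. Then $D^x$ is
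defined in $S'$ by
\[
h_x=h|_{c_1=c_2=0},
\]
which is non-zero because $D^x\neq S'$. Thus $D^x$ is a divisor, and
$c_1,c_2$ cut out a subscheme of codimension two in $S$. They therefore form
a regular sequence in $\O_S$.

Lift $h$ to $S'\times P$. The $a_i$, the $b_k$ and $h$ form a basis of
$\N^\vee$ on $S$. So $\M_S$ has generators $a_1,a_2,h$ and the single
relation $c_1a_1+c_2a_2=0$. Record $\nu\in\M_S^\vee$ by the triple
$(\nu(a_1),\nu(a_2),\nu(h))$. Because $c_1,c_2$ is a regular sequence,
\[
\M_S^\vee=\{(\beta c_2,\,-\beta c_1,\,\delta):\beta,\delta\in\O_S\}.
\]
For suitable generators of the line bundles in \eqref{eq:wdef},
$w(\mu)(\mu')$ is the determinant of $\mu$, $\mu'$ and $c_1a_1+c_2a_2$ with
respect to $a_1,a_2,h$. That is,
\begin{equation}\label{eq:w}
w(\alpha_1a_1+\alpha_2a_2+\beta h)
=(\beta c_2,\;-\beta c_1,\;\alpha_2c_1-\alpha_1c_2).
\end{equation}
The right side vanishes only when $\beta=0$ and $(\alpha_1,\alpha_2)$ is a
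multiple of $(c_1,c_2)$. So $w$ is injective, and its image consists of the
$\nu$ with $\nu(h)\in(c_1,c_2)$.

We thus have an exact sequence on $S$,
\begin{equation}\label{eq:R}
0\lra\M_S\otimes\omega\otimes p^*\K^{-1}\xrightarrow{\ w\ }\M_S^\vee
\lra\R\lra0 ,
\end{equation}
where $\R$ is supported on $q^{-1}(\Xi)$. The stalk of $\R$ at $(y,x)$ is
identified with $\O_{D^x,y}$ by $\nu\mapsto\nu(h)\bmod(c_1,c_2)$. A vector
field $\xi$ on $S'$ gives a section $\nu_\xi$ of $\M_S^\vee$ with
$\nu_\xi(h)=\xi h$, by \eqref{eq:KS}. Its image in this stalk is
\begin{equation}\label{eq:normal}
\xi h_x\bmod h_x .
\end{equation}

\step{Step 2. The divisor $D$ has normal crossings.}
By \eqref{h:nc} we need only consider the case where $I'$ is smooth. By
Lemma~\ref{lem:dual}, the direct image of \eqref{eq:R} then gives an exact
sequence
\[
\T_{S'}\lra p_*\R\lra\Omega^1_{S'}\otimes\K^{-1}.
\]
The middle term is torsion and the last is locally free, so the first arrow
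is onto. By \eqref{eq:normal}, at each $y\in S'$ the differentials $dh_x$,
for those $x$ with $y\in D^x$, are therefore independent.

\step{Step 3. The subbundle.}
By \eqref{eq:normal}, $\nu_\xi$ lies in the image of $w$ exactly when $\xi$
is tangent to every $D^x$. So there is a map of vector bundles
\[
\Lambda\colon\T_{S'}(-\log D)\otimes\K\lra V^\vee|_{S'},\qquad
\xi\otimes\kappa\longmapsto\partial\,w^{-1}(\nu_\xi\otimes\kappa).
\]
We claim that it is injective on the fiber at each $y\in S'$. Trivialize
$\K$ near $y$, let $Z$ be the curve over $y$, and let $\xi$ be a local
section of $\T_{S'}(-\log D)$ with $\Lambda(\xi)(y)=0$. Write
$\nu_\xi=w(\mu)$. Lemma~\ref{lem:dual}, applied to the point $y$, shows that
$\mu|_Z=0$. Hence $\nu_\xi$ restricts to zero in
$H^0(Z,\N_{Z/P})=T_yJ'$, and so
\begin{equation}\label{eq:van1}
\xi(y)=0\quad\text{in }T_yS'.
\end{equation}

Now let $x$ be a node on $Z$. At $(y,x)$ we have $\mu\in\m_y\M_S$, so
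\eqref{eq:w} gives $\xi h=w(\mu)(h)\in\m_y\cdot(c_1,c_2)$ in $\O_S$. In
$\O_{S'\times Y}$ this reads
\[
\xi h\equiv g\,h\pmod{\m_y\cdot(c_1,c_2)}
\]
for some $g$. Restrict this congruence to $\{y\}\times Y$. There $\xi h$
vanishes by \eqref{eq:van1}, while $h$ is the non-zero equation of $Z$. So
$g$ vanishes on $\{y\}\times Y$. Restricting instead to $S'\times\{x\}$, we
obtain
\begin{equation}\label{eq:van2}
(\xi h_x/h_x)(y)=g(y,x)=0 .
\end{equation}
Near $y$, the sheaf $\Omega^1_{S'}(\log D)$ is generated by $\Omega^1_{S'}$
and the forms $dh_x/h_x$. By \eqref{eq:van1} and \eqref{eq:van2}, $\xi$
pairs to zero at $y$ with all of these. So $\xi$ is zero in the fiber of
$\T_{S'}(-\log D)$, as claimed.

\step{Step 4. Conclusion.}
The annihilator of the image of $\Lambda$ is a subbundle of $V|_{S'}$ with
quotient $\K^{-1}\otimes\Omega^1_{S'}(\log D)$. Remove from the set $U'$ of
\eqref{h:kappa} the curves which meet $\Xi$. What remains is open, and it
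still meets $S'$ because $D$ is a divisor. Over $S'\cap U'$ our annihilator
is the bundle $C^\circ$ of Lemma~\ref{lem:cone}. Being closed and
irreducible, it equals $C$.

Restricting $p^*\K\cong q^*\omega_{X_0}$ to $D^x\times\{x\}$ shows that $\K$
is trivial on $D^x$. So the residue sequence of $\Omega^1_{S'}(\log D)$,
twisted by $\K^{-1}$, is the exact sequence in the theorem. The formula for
$\gamma(I')$ follows from \eqref{eq:gamma} and \eqref{eq:excess}. \qed

\medskip
We also recover \cite[Theorem~3.5]{CK}, without its condition on the curves
through the nodes.

\begin{cor}
Suppose that $I'$ is smooth and connected and satisfies \eqref{h:Y}. Then
\[
R^1\bigl(p_*\mathcal{H}om(-,\O_I)\bigr)(\M)\;\cong\;\coker d\sigma_0
\;\cong\;\K^{-1}\otimes\Omega^1_{I'}(\log D).
\]
\end{cor}

\subsection{Proof:}
The first isomorphism follows from the resolution
$0\to q^*\E^\vee\to\N^\vee\to\M\to0$, since $R^1p_*\N=0$ and
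$p_*\phi^\vee=-d\sigma_0$. The second is Theorem~\ref{thm:main}, because the
normal cone of a smooth $I'$ is the image of $d\sigma_0$. \qed

\section{Applications}\label{sec:appl}

In both examples $\omega_{X_0}$ is trivial, so that $\K$ is trivial and
\eqref{h:kappa} holds.

\subsection{Example:}
Suppose that $I'$ is complete and that Theorem~\ref{thm:main} applies to
every component $C$. For a normal crossing divisor $D$ on a smooth complete
variety $S'$, the degree of $\ctop(\T_{S'}(-\log D))$ is the topological
Euler characteristic of $S'\setminus D$ (see \cite{Al}). Hence
\[
\deg\gamma(I')=\sum_C(-1)^{\dim S'}\,m(C)\;
\chi_{\mathrm{top}}(S'\setminus D).
\]
Each support thus contributes only through its curves which miss the nodes.

\subsection{Example:}
Let $Y\subset X_0$ be a smooth projective surface containing $r$ nodes.
Suppose that $I'$ is, as a scheme, a linear system $\mathbf{P}^n$ on $Y$
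with no node as a base point. The $D^x$ are then $r$ hyperplanes, and by
Theorem~\ref{thm:main} they are in general position. If $H$ is the
hyperplane class, then $c(\Q_{I'})=(1-H)^{n+1-r}$, so
\[
\deg\gamma(I')=\binom{r-2}{n}.
\]
This is the number that appears in \cite[Theorem~1.1]{Kl} and
\cite[Theorem~1.1]{Kn}. For $(n,r)=(2,16)$ it is $91$, the count in
\cite[Example~4.3]{CK} for the lines in a plane on a nodal quintic.

\end{document}
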